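\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,graphicx}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
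\newcommand{\vc}{\mathbf{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\zr}{\mathfrak{z}^{\mathrm{reg}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\title[Lusztig sheaves and Harish-Chandra systems]{Lusztig sheaves, Harish-Chandra systems, and Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=4pt

\begin{abstract}
Hotta and Kashiwara obtained the Springer sheaf from Harish-Chandra's system of invariant differential equations, and Levasseur and Stafford identified the algebra that governs this system. We extend both theorems to the generalized Springer correspondence. To each cuspidal datum (up to Galois conjugacy in type $A$) we attach an irreducible representation $V$. Our first theorem identifies the corresponding factor of the quantum Hamiltonian reduction of $\cd(\fg)$ at $V$ with a spherical rational Cherednik algebra of the relative Weyl group, at explicit integer parameters which are in general unequal. Types $G_2$ and $F_4$ come from the minuscule representations of $E_6$ and $E_7$. Our second theorem recovers the Lusztig sheaf from the $V$-valued Harish-Chandra system. For a spin representation, this system is the direct sum of all the Lusztig sheaves with a given central character.
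\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected simple algebraic group over $\C$, with Lie algebra $\fg$ and nilpotent cone $\cn$. The generalized Springer correspondence \cite{Lu84} sorts the simple equivariant perverse sheaves on $\cn$ into series, one for each cuspidal datum $\vc=(L,\co_L,\cl)$. The members of a series are the summands of the Lusztig sheaf $\A_\vc$, and they are indexed by the irreducible representations of $W_\vc=N_G(L)/L$. In this paper we construct the Lusztig sheaves from differential equations. There are two main theorems. The first identifies an algebra of invariant differential operators attached to $\vc$ with a spherical Cherednik algebra of $W_\vc$. The second uses this algebra to recover $\A_\vc$ from equations that involve only finite-dimensional representations of $G$.

The Springer sheaf, which is the case where $L$ is a maximal torus, has two descriptions in which no local system is chosen in advance. It is the direct image of the constant sheaf under the Springer resolution, and by Hotta and Kashiwara \cite{HK} it is given by the Fourier transform of Harish-Chandra's equations for invariant eigendistributions. Graham, Precup and Russell \cite{GPR} extended the first description to the \emph{minimal} cuspidal data, those with $L$ of type $A$, of which there is one for each central character. We extend the second description, and it reaches the non-minimal data as well.

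Let $\cd=\cd(\fg)$ be the algebra of polynomial differential operators, let $\tau:\fg\to\cd$ be induced by the adjoint action, and let $I=\C[\fg]^G$, with augmentation ideal $I_+$. For a finite-dimensional representation $(\pi,V)$ of $G$, consider the equations
\begin{equation}\label{e:system}
(\tau(\xi)+\pi(\xi))\,u=0\quad(\xi\in\fg),\qquad\qquad f\,u=0\quad(f\in I_+)
\end{equation}
for a $V$-valued generalized function $u$ on $\fg$. They define a regular holonomic $\cd$-module $\cH_V$ supported on $\cn$, which we regard as a perverse sheaf through the de Rham functor. The solutions of the first set of equations carry an action of the quantum Hamiltonian reduction
\[
R_V=\Big((\cd\otimes\End V)\big/(\cd\otimes\End V)(\tau+\pi)(\fg)\Big)^G .
\]
A theorem of Gunningham \cite{Gu} implies that $R_V=\prod_\vc R_{V,\vc}$, with one factor, possibly zero, for each cuspidal datum.

Table~\ref{table} attaches to each cuspidal datum $\vc$ an irreducible representation $V_\vc$ and a positive integer $k_H$ for each reflecting hyperplane $H$ of $W_\vc$ in the center $\fz$ of $\fl$. In type $A$ the table contains one datum for each Levi subgroup that occurs. The remaining Lusztig sheaves of type $A$ are obtained from these by automorphisms of the coefficient field. We write $\sU_k(W_\vc)$ for the spherical rational Cherednik algebra, and $\beta_H$ for a linear form of unit length with kernel $H$.

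\begin{Thm}\label{t:main1}
For every cuspidal datum $\vc$ in Table~\ref{table}, there is a radial part isomorphism
\[
R_{V_\vc,\vc}\xrightarrow{\ \sim\ }\sU_k(W_\vc).
\]
It sends $f\in I$ to $f|_\fz$, and it sends the Laplacian of $\fg$ to the Calogero--Moser operator
\begin{equation}\label{e:CM}
\mathsf{L}_k=\Delta_\fz-\sum_H\frac{k_H(k_H-1)}{\beta_H^2}.
\end{equation}
\end{Thm}

For the minuscule representations outside type $A$ we obtain the whole reduction. In type $B_m$, the first parameter belongs to the hyperplanes $x_i=\pm x_j$ and the second to $x_i=0$.

\begin{Cor}\label{c:minuscule}
The algebra $R_V$ is isomorphic to
\begin{enumerate}
\item $\sU_{(1,2)}(B_{N-1})$ for $G=\Sp(2N)$ and $V=\C^{2N}$;
\item $\sU_{(1,2)}(B_{N-2})$ for $G=\Spin(2N)$ and $V=\C^{2N}$;
\item $\sU_{(1,3)}(G_2)$ for $G=E_6$ and $\dim V=27$;
\item $\sU_{(1,2)}(F_4)$ for $G=E_7$ and $\dim V=56$;
\item $\prod\sU_{(2,j+1)}(B_m)$ for $G=\Spin(N)$ and $V$ an irreducible spin or half-spin representation. The product is over all $j,m\geq0$ with $N=4m+j(j+1)/2$, and a factor with $m=0$ is $\C$.
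\end{enumerate}
\end{Cor}

We say that $\vc$ is of \emph{spin type} if $G=\Spin(N)$ and $\vc$ does not come from $\SO(N)$. We write $\vc'<\vc$ if the two data have the same central character and the Levi subgroup of $\vc'$ is conjugate to a proper subgroup of $L$.

\begin{Thm}\label{t:main2}
Let $\vc$ be a cuspidal datum in Table~\ref{table}. The part of $\cH_{V_\vc}$ lying in the series of $\vc$ is isomorphic to $\A_\vc$. Moreover:
\begin{enumerate}
\item If $\vc$ is of spin type, then $\cH_{V_\vc}\cong\bigoplus_{\vc'}\A_{\vc'}$, summed over all cuspidal data with the same central character as $\vc$.
\item Otherwise $\A_\vc$ is the quotient of $\cH_{V_\vc}$ by the submodule generated by its $G$-isotypic components of types $V_{\vc'}^*$ for $\vc'<\vc$. In particular, $\cH_{V_\vc}\cong\A_\vc$ if $\vc$ is minimal.
\end{enumerate}
\end{Thm}

Both theorems rest on the fact that a certain multiplicity space $E_\vc(V_\vc)$, formed from the cuspidal $\cd$-module, is one-dimensional. We check this using Lusztig's classification. The rest of the argument applies to any $V$ with $\dim E_\vc(V)=1$, and it shows without case analysis that the parameters are integers. This gives a new reading of the classification. For a cuspidal Levi factor $\Sp(2n)$, or a factor $\Spin(n)$ of spin type, a count of roots gives $k_H(k_H-1)=2n$. So Lusztig's condition that $n$ be a triangular number is the condition that the Calogero--Moser parameter be an integer.

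For the trivial representation, Theorem~\ref{t:main2} is due to Hotta and Kashiwara, and Theorem~\ref{t:main1} to Harish-Chandra, Wallach, and Levasseur--Stafford \cite{HC,Wa,LS1,LS2}. Cherednik algebras of type $A$ were obtained by Hamiltonian reduction in \cite{EG,GG}. They were related to $\cd$-modules on the nilpotent cone of $\SL(n)$ in \cite{CEE,EGL}, and the type $A$ case of Theorem~\ref{t:main1} should be credited to that work. Outside type $A$, reduction at the Weil representation gives one spherical algebra of type $C$ \cite{Lo,Go}, and others arise from polar representations in place of $\fg$ \cite{BLNS}. Gunningham's theorem determines the nonzero factors $R_{V,\vc}$ up to Morita equivalence, which does not distinguish between integer parameters \cite{BEG}. To our knowledge, the two theorems above are new for the data outside type $A$ with $L$ not a torus.

Section~\ref{s:background} collects the results that we quote. The spaces $E_\vc(V)$ are computed in Section~\ref{s:E}, except for two exceptional cases which are left to Appendix~\ref{appendix}. Theorem~\ref{t:main1} and Corollary~\ref{c:minuscule} are proved in Section~\ref{s:radial}. Section~\ref{s:HC} proves Theorem~\ref{t:main2} and compares it with the extended Springer resolution.

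\section{Background and notation}\label{s:background}

Fix a maximal torus $T$ and an invariant form $(\ ,\ )$ on $\fg$, with Laplacian $\Delta$. Choose root vectors with $(X_\alpha,X_{-\alpha})=1$. The fundamental weights $\omega_i$ are numbered as in Bourbaki. We view $S=\Sym(\fg)^G$ as the algebra of invariant operators with constant coefficients, and write $S_+$ for its augmentation ideal.

\subsection{Equivariant $\cd$-modules}
The vector field $\tau(\xi)$ has value $-[\xi,x]$ at $x$. An \emph{equivariant} $\cd$-module is a $\cd$-module $M$ with a compatible rational $G$-action whose differential is $\tau$. Set
\[
M^V=(M\otimes V)^G,\qquad \cp_V=\cd\otimes_{U(\fg)}V^*.
\]
Then $\Hom(\cp_V,M)=M^V$. So $\cp_V$ is a finitely generated projective object, and $R_V=\End(\cp_V)^{\mathrm{op}}$. This algebra is a quotient of $(\cd\otimes\End V)^G$. The module defined by \eqref{e:system} and its Fourier transform are
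\[
\cH_V=\cp_V/\cp_VI_+,\qquad \widehat{\cH}_V=\cp_V/\cp_VS_+ .
\]
The module $\cH_V$ is coherent, equivariant and supported on finitely many orbits, so it is regular holonomic \cite[\S11.6]{HTT}.

\subsection{Cuspidal data and Lusztig sheaves}
Let $\vc=(L,\co_L,\cl)$ be a cuspidal datum with $T\subset L$, and let $P$ be a parabolic subgroup with Lie algebra $\fp=\fl+\fu$. Write $L'=[L,L]$, so that $\fl=\fz\oplus\fl'$. Let $\cc$ be the simple $\cd(\fl')$-module corresponding to $IC(\overline{\co}_L,\cl)$. Let $\zr$ be the set of points of $\fz$ at which no root of $\fu$ vanishes. We use the following facts.

\begin{enumerate}
\item[(F1)] The category of equivariant perverse sheaves on $\cn$ is semisimple, and each simple object is a summand of exactly one $\A_\vc$. We have $\End(\A_\vc)\cong\C[W_\vc]$. See \cite{Lu84,Gu}.
\item[(F2)] The orbit $\co_L$ is distinguished, and $N_G(L)$ preserves $\co_L$ and the isomorphism class of $\cl$. The group $W_\vc$ acts faithfully on $\fz$ as a Coxeter group, whose reflecting hyperplanes are the kernels of the roots of $\fu$. See \cite[2.8, 9.2]{Lu84} and \cite[\S2]{Lu88}.
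\item[(F3)] The module $\cc$ is clean, that is, it is the full derived direct image of $\cl$ from $\co_L$ \cite[23.1]{Lu86}. It is isomorphic to its Fourier transform \cite{Lu87,Mi}.
\item[(F4)] Let $\ck$ be the equivariant $\cd$-module on $G\times^P\fp$ whose restriction to $\fp$ is the pullback of $\C[\fz]\boxtimes\cc$. The Fourier transform $\widehat{\A}_\vc$ of $\A_\vc$ is the direct image of $\ck$ under $\mu:G\times^P\fp\to\fg$. It is the intermediate extension of a local system on $G\cdot(\zr+\co_L)$. See \cite{Lu84,Lu87,Mi}.
\item[(F5)] The restriction map $I\to\C[\fz]^{W_\vc}$ is surjective.
\end{enumerate}

Fact (F5) follows from the criterion of Douglass and R\"ohrle \cite{DR}. Given the description of the hyperplanes in (F2), restriction is surjective if the exponents of $W_\vc$ occur among the exponents of $G$. This holds in every row of Table~\ref{table}.

\begin{Thm}[{Gunningham \cite[Theorem A]{Gu}}]\label{t:Gu}
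The category of equivariant $\cd$-modules on $\fg$ is a direct sum of blocks indexed by the cuspidal data. The block of $\vc$ is equivalent to the category of modules over $\cd(\fz)\rtimes W_\vc$, and it contains the induced modules $\A_\vc$ and $\widehat{\A}_\vc$.
\end{Thm}

Let $\cp_{V,\vc}$ be the component of $\cp_V$ in the block of $\vc$, and define $R_{V,\vc}=\End(\cp_{V,\vc})^{\mathrm{op}}$. The ring $\cd(\fz)\rtimes W_\vc$ is simple, so every nonzero finitely generated projective module over it is a generator. This gives the following consequence.

\begin{Cor}\label{c:blocks}
If $R_{V,\vc}\neq0$, then $R_{V,\vc}$ is simple, and $M\mapsto M^V$ is an equivalence from the block of $\vc$ to the category of $R_{V,\vc}$-modules. If $R_{V,\vc}=0$, this functor kills the block.
\end{Cor}

The columns $G$, $\fl'$, $\co_L$ and $W_\vc$ of Table~\ref{table} reproduce the classification of cuspidal data \cite{Lu84,LuSp}. In row~3, $\Lambda^n_0$ denotes the fundamental representation contained in $\Lambda^n$. In row~5 the orbit is regular in each factor $\mathfrak{sl}_2$. When a row offers two representations, $V_\vc$ is the one whose central character is inverse to that of $\vc$. In row~2 we take the datum whose central character is inverse to that of $\Lambda^m\C^{md}$. The data with a given central character are totally ordered by $<$.

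\begin{table}[h]
\renewcommand{\arraystretch}{1.35}
\resizebox{\linewidth}{!}{
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
 & $G$ & $\fl'$ & $\co_L$ & $V_\vc$ & $W_\vc$ & $k$\\ \hline\hline
1 & any & $0$ & $\{0\}$ & $\C$ & $W$ & $1$\\ \hline
2 & $\SL(md)$, $d\geq2$ & $\mathfrak{sl}_d^{\,m}$ & regular & $\Lambda^m\C^{md}$ & $S_m$ & $d$\\ \hline
3 & $\Sp(2m+2n)$, $n=\binom{j+1}{2}$, $j\geq1$ & $\mathfrak{sp}_{2n}$ & $[2j,\dots,4,2]$ & $\Lambda^n_0\C^{2m+2n}$ & $B_m$ & $(1,j+1)$\\ \hline
4 & $\Spin(2m+j^2)$, $j\geq2$ & $\mathfrak{so}_{j^2}$ & $[2j-1,\dots,3,1]$ & $\Lambda^{\binom{j}{2}}\C^{2m+j^2}$ & $B_m$ & $(1,j)$\\ \hline
5 & $\Spin(4m+n)$, $n=\binom{j+1}{2}$, $j\geq0$ & $\mathfrak{sl}_2^{\,m}\oplus\mathfrak{so}_n$ & $[2j-1,2j-5,\dots]$ & spin or half-spin & $B_m$ & $(2,j+1)$\\ \hline
6 & $E_6$ & $\mathfrak{sl}_3^{\,2}$ & regular & $V_{\omega_1}$ or $V_{\omega_6}$ & $G_2$ & $(1,3)$\\ \hline
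7 & $E_7$ & $\mathfrak{sl}_2^{\,3}$ & regular & $V_{\omega_7}$ & $F_4$ & $(1,2)$\\ \hline
8 & $G_2,\ F_4,\ E_8$ & $\fg$ & $G_2(a_1),\ F_4(a_3),\ E_8(a_7)$ & $V_{\omega_2},\ V_{\omega_2},\ V_{\omega_5}$ & $1$ & \\ \hline
9 & $E_6$ & $\fg$ & $E_6(a_3)$ & $V_{2\omega_1}$ or $V_{2\omega_6}$ & $1$ & \\ \hline
10 & $E_7$ & $\fg$ & $E_7(a_5)$ & $V_{\omega_6+\omega_7}$ & $1$ & \\ \hline
\end{tabular}}
\medskip
\caption{The representations $V_\vc$ and the parameters $k$.}\label{table}
\end{table}

\subsection{Rational Cherednik algebras}\label{ss:Cherednik}
Let $k$ be a $W_\vc$-invariant integer-valued function on the reflecting hyperplanes. The rational Cherednik algebra $\sH_k\subset\cd(\zr)\rtimes W_\vc$ is generated by $\C[\fz]$, $W_\vc$, and the commuting Dunkl operators
\[
\partial_y+\sum_Hk_H\frac{\beta_H(y)}{\beta_H}(1-s_H),\qquad y\in\fz .
\]
These operators generate a copy of $\Sym(\fz)$, and $\sH_k=\C[\fz]\otimes\C[W_\vc]\otimes\Sym(\fz)$ as a vector space. Let $\ee\in\C[W_\vc]$ be the averaging idempotent, and let $\sU_k=\ee\sH_k\ee$. Restriction to invariant functions, followed by conjugation by $\prod_H\beta_H^{k_H}$, embeds $\sU_k$ in $\cd(\zr)^{W_\vc}$. The embedding is the identity on $\C[\fz]^{W_\vc}$, and it sends the Dunkl Laplacian to $\mathsf{L}_k$. It becomes an isomorphism after inverting $\prod_H\beta_H^2$.

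\begin{Thm}[{Berest--Etingof--Ginzburg \cite[\S\S2--4]{BEG}}]\label{t:BEG}
For integer $k$, the algebras $\sH_k$ and $\sU_k$ are simple, and $\sU_k$ is generated by $\C[\fz]^{W_\vc}$ and $\Sym(\fz)^{W_\vc}$. The standard modules $M(\sigma)=\sH_k\otimes_{\Sym(\fz)\rtimes W_\vc}\sigma$, for $\sigma$ an irreducible representation of $W_\vc$, are simple and pairwise non-isomorphic.
\end{Thm}

It follows that the $\sU_k$-modules $\ee M(\sigma)=(\C[\fz]\otimes\sigma)^{W_\vc}$ are simple and pairwise non-isomorphic. Each is free of rank $\dim\sigma$ over $\C[\fz]^{W_\vc}$.

\section{The spaces $E_\vc(V)$}\label{s:E}

For a cuspidal datum $\vc$ and a representation $V$ of $G$, define
\[
E_\vc(V)=(\cc\otimes V)^L=(\cc\otimes V^\fz)^{L'},
\]
where $V^\fz$ is the subspace killed by $\fz$. For irreducible $V$, this space is zero unless the central characters of $V$ and $\vc$ are inverse to each other. For a reflecting hyperplane $H$, let $\Phi_H$ be the set of roots $\alpha$ of $\fu$ whose restriction $\alpha_\fz$ to $\fz$ has kernel $H$. Set
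\begin{equation}\label{e:Omega}
\Omega_H=\sum_{\alpha\in\Phi_H}\frac{\pi(X_\alpha X_{-\alpha}+X_{-\alpha}X_\alpha)}{(\alpha_\fz,\alpha_\fz)} .
\end{equation}
The root spaces with a given restriction to $\fz$ span an $L$-module. Hence $\Omega_H$ commutes with $L$ and acts on $E_\vc(V)$. The goal of this section is the following.

\begin{Prop}\label{p:E}
Let $\vc$ be a cuspidal datum in Table~\ref{table}.
\begin{enumerate}
\item The space $E_\vc(V_\vc)$ is one-dimensional, and $\Omega_H$ acts on it by $k_H(k_H-1)$.
\item If $\vc$ is not of spin type and $\vc'<\vc$, then $E_\vc(V_{\vc'})=0$.
\end{enumerate}
\end{Prop}

\subsection{Multiplicities in a cuspidal module}
Choose an $\mathfrak{sl}_2$-triple $\{h,e,e^-\}$ in $\fl'$ with $e\in\co_L$ and $h\in\ft$, and let $r=\dim\fl'^e$. Since $e$ is distinguished, $r=\dim\fl'^h$, and $h$ acts on $\fl'^e$ with positive eigenvalues $2d_1,\dots,2d_r$. The centralizer $L'^e$ is the semidirect product of a unipotent group and the finite centralizer $A$ of the triple. Let $\rho$ be the representation of $A$ given by $\cl$. For $a\in A$, set
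\[
\gamma(a)=\prod_d\frac{d}{d+1},
\]
where $2d$ runs, with multiplicity, over the eigenvalues of $h$ on the $a$-fixed part of $\fl'^e$. We write $F(w)$ for the $w$-eigenspace of $h$ on a representation $F$.

The estimate in the next lemma adapts Harish-Chandra's $\mathfrak{sl}_2$ argument for distributions with nilpotent support \cite{HC}. For $\SL(n)$ the multiplicities were found in \cite[\S9]{CEE}.

\begin{Lem}\label{l:cuspidal}
Let $F$ be a finite-dimensional representation of $L'$, and let $E=(\cc\otimes F)^{L'}$.
\begin{enumerate}
\item The space $E$ is a finite-dimensional module for the copy of $\mathfrak{sl}_2$ generated by the quadratic form and the Laplacian of $\fl'$.
\item If all eigenvalues of $h$ on $F$ are at most $r$, then $E\cong(\rho\otimes F(r))^A$, naturally in $F$.
\item In general, $\displaystyle\dim E=\frac1{|A|}\sum_{a\in A}\tr(a,\rho)\tr(a,F)\,\gamma(a)$.
\end{enumerate}
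\end{Lem}

\begin{proof}
The semisimple element of this $\mathfrak{sl}_2$ is $\theta=\sum x_i\partial_i+\frac12\dim\fl'$. Both $\cc$ and its Fourier transform have nilpotent support. So the quadratic form and the Laplacian act locally nilpotently, and $E$ is a sum of finite-dimensional $\mathfrak{sl}_2$-modules.

Let $L'\times\C^*$ act on $\fl'$ by $(g,t)x=t^{-2}\Ad(g)x$. The stabilizer of $e$ is generated by $L'^e$ and the elements $(t^h,t)$, and its component group is still $A$. Thus $\cc$ is equivariant for this larger group, and the Lie algebra of $\C^*$ acts by $2\sum x_i\partial_i$.

Let $Y$ be the complement of $\overline{\co}_L\setminus\co_L$ in $\fl'$. By cleanness, $H^0(Y,\cc)=\cc$ and $H^i(Y,\cc)=0$ for $i>0$. Filter $\cc|_Y$ by the number of derivatives normal to $\co_L$. The $p$-th graded piece is the homogeneous vector bundle $\mathcal{B}_p$ on $\co_L$ with fiber
\[
B_p=\rho\otimes\det N\otimes\Sym^pN,\qquad N=\fl'/[\fl',e].
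\]
By Frobenius reciprocity,
\begin{equation}\label{e:Frob}
(H^i(\co_L,\mathcal{B}_p)\otimes F)^{L'}=H^i(\fl'^e,B_p\otimes F)^A,
\end{equation}
and $t\in\C^*$ acts on the right side through $(t^h,t)$. The group $L'^e$ acts trivially on $\det N$, because it preserves volume forms on $\fl'$ and on the symplectic space $T_e\co_L$. The element $(t^h,t)$ acts on $N$ with weights $-2d_i-2$, and $\sum(2d_i+1)=\dim\fl'$. Therefore the eigenvalues of $\theta$ on $B_p\otimes F(w)$ are
\begin{equation}\label{e:weights}
\frac{w-r}{2}-\sum_i n_i(d_i+1),\qquad n_i\geq0,\quad \sum_i n_i=p .
\end{equation}
These numbers are bounded above, and each occurs for only finitely many $p$. This proves (1).

In the situation of (2), $\theta$ has no positive eigenvalue on $E$, so it acts by zero. By \eqref{e:weights}, only $p=0$ and $w=r$ contribute. The bundle $\mathcal{B}_0$ is a subsheaf of $\cc|_Y$. Moreover, $\fl'^e$ kills $F(r)$, since it raises the eigenvalues of $h$. Hence $E=(\rho\otimes F(r))^A$.

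For (3), take the Euler characteristic of \eqref{e:Frob} in each eigenspace of $\theta$, and sum over $p$. As a module for $A$ and $h$, the dual of $\fl'^e$ is isomorphic to $N$. Let $a_i$ be the eigenvalues of $a$ on $N$, numbered compatibly with the $d_i$. The Chevalley--Eilenberg complex gives
\[
\tr(q^\theta,E)=\frac{q^{-r/2}}{|A|}\sum_{a\in A}\tr(a,\rho)\tr(aq^{h/2},F)\prod_{i=1}^r\frac{1-a_iq^{-d_i}}{1-a_iq^{-d_i-1}} .
\]
As $q\to1$, the $i$-th factor tends to $d_i/(d_i+1)$ if $a_i=1$, and to $1$ otherwise.
\end{proof}

\begin{Lem}\label{l:extremal}
Let $V$ be irreducible, with an extremal weight $\lambda$ that vanishes on $\fz$. Suppose that $\lambda(h)=r$, that this is the largest eigenvalue of $h$ on $V^\fz$, and that $V^\fz(r)\cong\rho^*$. Then $\dim E_\vc(V)=1$, and $\Omega_H$ acts on $E_\vc(V)$ by
\begin{equation}\label{e:coupling}
g_H=\sum_{\alpha\in\Phi_H}\frac{|(\lambda,\alpha)|}{(\alpha_\fz,\alpha_\fz)} .
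\end{equation}
\end{Lem}

\begin{proof}
The first assertion follows from Lemma~\ref{l:cuspidal}(2). By Schur's lemma, $\Omega_H$ acts on $V^\fz(r)$ by a scalar, which we may compute on a vector $v$ of weight $\lambda$. One of $X_{\pm\alpha}$ kills $v$, so $(X_\alpha X_{-\alpha}+X_{-\alpha}X_\alpha)v=|(\lambda,\alpha)|\,v$.
\end{proof}

We prove Proposition~\ref{p:E} one row at a time. Row~1 is immediate, and part (2) is empty for minimal data.

\subsection{Type $A$}\label{ss:A}
In row~2 we have $V_\vc^\fz=(\C^d)^{\otimes m}$. The largest eigenvalue of $h$ is $m(d-1)=r$. Its eigenspace is a line, on which $A=Z(L')$ acts by $\rho^*$. The weight $\lambda$ of this line has one entry $1$ in each of the $m$ blocks. The set $\Phi_H$ consists of the $d^2$ roots joining two given blocks. Of these, $2(d-1)$ have $|(\lambda,\alpha)|=1$, and the others are orthogonal to $\lambda$. Since $(\alpha_\fz,\alpha_\fz)=2/d$, we get $g_H=d(d-1)$.

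\begin{Rem}
The restriction on the central character in type $A$ is needed. If $L=G=\SL(n)$ and $V$ has the appropriate central character, Lemma~\ref{l:cuspidal}(3) gives $\dim E_\vc(V)=\frac1n\dim V$. No five-dimensional representation of $\SL(5)$ has the central character of $\Lambda^2\C^5$.
\end{Rem}

\subsection{The symplectic and orthogonal groups}
Put $p=\binom{j+1}{2}$ in row~3 and $p=\binom j2$ in row~4. In both cases $h$ has exactly $p$ positive eigenvalues on the vector representation, counted with multiplicity. In the standard orthonormal coordinates, the weights of $V_\vc$ have entries $0,\pm1$, with at most $p$ nonzero entries. So the largest eigenvalue of $h$ on $V_\vc$ occurs on a single line, the top exterior power of the sum of the positive eigenspaces. Its weight $\lambda$ is extremal and vanishes on $\fz$.

In row~3, the centralizer $\fl'^h$ is $\mathfrak{gl}_1\oplus\dots\oplus\mathfrak{gl}_j$, and a Jordan block of size $2i$ contributes $i^2$ to $\lambda(h)$. In row~4, it is $\mathfrak{gl}_1\oplus\dots\oplus\mathfrak{gl}_{j-1}\oplus\mathfrak{so}_j$, and a block of size $2i+1$ contributes $i^2+i$. In both cases $\lambda(h)=r$.

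The transformation which is $-1$ on the block of size $2i$ or $2i+1$, and $1$ on the other blocks, acts on our line by $(-1)^i$. The resulting alternating character of $A$ is the cuspidal character $\rho=\rho^*$ \cite[\S\S12--13]{Lu84}. So Lemma~\ref{l:extremal} applies.

For $H=\{x_i=\pm x_{i'}\}$, the roots in $\Phi_H$ are orthogonal to $\lambda$, so $g_H=0$. For $H=\{x_i=0\}$, exactly $2p$ roots contribute to \eqref{e:coupling}, and each contributes $1$. Hence $g_H=2p$, which is $(j+1)j$ in row~3 and $j(j-1)$ in row~4.

If $\vc'<\vc$, then $V_{\vc'}$ is contained in an exterior power of degree less than $p$. All eigenvalues of $h$ on it are less than $r$, so $E_\vc(V_{\vc'})=0$.

\subsection{The spin groups}
In row~5, the weights of $V_\vc$ have entries $\pm\frac12$. Such a weight vanishes on $\fz$ exactly when its two entries in each $\mathfrak{gl}_2$ block have opposite signs. Hence $V_\vc^\fz=(\C^2)^{\otimes m}\otimes\Sigma$, where $\Sigma$ is a spin or half-spin representation of $\Spin(n)$, and $\Sigma=\C$ if $n\leq1$. For even $n>0$, the two choices of $V_\vc$ give the two choices of $\Sigma$. For $n=0$, they correspond to the two classes of Levi subgroups of type $A_1^m$ that carry cuspidal data of spin type.

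The Jordan blocks in $\C^n$ have sizes $2b+1$ for $b=j-1,j-3,\dots$, so the largest eigenvalue of $h$ on $\Sigma$ is $\sum_b b(b+1)/2$. This is also the number of irreducible $\mathfrak{sl}_2$-summands of $\mathfrak{so}_n=\Lambda^2\C^n$. Indeed, the exterior square of the block of size $2b+1$ has $b$ summands. Its tensor product with the sum of the smaller blocks has $b(b-1)/2$ summands, since that is the total dimension of the smaller blocks. Each factor $\mathfrak{sl}_2$ of $\fl'$ adds $1$ to both counts. So the largest eigenvalue of $h$ on $V_\vc^\fz$ is $r$.

The top eigenspace of $\Sigma$ is a simple module for the even Clifford algebra of the zero eigenspace of $h$ in $\C^n$. That zero eigenspace has an orthonormal basis with one vector $v_b$ in each Jordan block. The group $A$ contains the products of an even number of Clifford volume elements of the blocks. Up to nonzero scalars, these act on the top eigenspace as the corresponding products of the $v_b$. Hence $A$ acts irreducibly on $V_\vc^\fz(r)$.

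A nilpotent orbit of $\Spin(n)$ has at most one irreducible local system with a given central character that is nontrivial on the kernel of $\Spin(n)\to\SO(n)$ \cite[\S14]{Lu84}. Comparing central characters gives $V_\vc^\fz(r)\cong\rho^*$. All weights of $V_\vc$ are extremal, so Lemma~\ref{l:extremal} applies.

For $H=\{x_i=\pm x_{i'}\}$, the set $\Phi_H$ has four roots, with $(\alpha_\fz,\alpha_\fz)=1$. Two have $|(\lambda,\alpha)|=1$ and two are orthogonal to $\lambda$, so $g_H=2$. For $H=\{x_i=0\}$, let $\epsilon,\epsilon'$ be the coordinates of the $i$-th $\mathfrak{gl}_2$ block. The root $\epsilon+\epsilon'$ is orthogonal to $\lambda$. The other roots in $\Phi_H$ are $\epsilon+\nu$ and $\epsilon'+\nu$, with $\nu$ a weight of $\C^n$. These $2n$ roots have $(\alpha_\fz,\alpha_\fz)=\frac12$, and the average of $|(\lambda,\alpha)|$ over them is $\frac12$. So $g_H=2n=(j+1)j$.

\subsection{The exceptional groups}
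In rows 6 and 7, the simple roots of $L$ are $\{\alpha_1,\alpha_3,\alpha_5,\alpha_6\}$ and $\{\alpha_2,\alpha_5,\alpha_7\}$. The character $\rho$ of $A=Z(L')$ is nontrivial on each simple factor. Let $F$ be the minuscule representation of $L'$ with central character $\rho^*$. Since $\cl$ is $L$-equivariant, $F$ extends to $L$ with $\fz$ acting by zero.

If the roots have square length $2$, the highest weight $\lambda$ of $F$ has square length $\frac43$ in row~6 and $\frac32$ in row~7. All weights of $G$ of this length belong to minuscule representations, so $\lambda$ is a weight of $V_\vc$. The other weights of $V_\vc^\fz$ have the same length, and they differ from $\lambda$ by elements of the root lattice of $L$. Hence $V_\vc^\fz=F$. As in Section~\ref{ss:A}, Lemma~\ref{l:extremal} applies.

Up to the action of $W_\vc$, the centralizer of $H$ is obtained by adding one simple root to $L$. If this root is orthogonal to the roots of $L$, then $g_H=0$. Otherwise the centralizer has type $A_5$ in row~6 and type $A_3\times A_1$ in row~7. The computation of Section~\ref{ss:A} with $m=2$ then gives $g_H=6$ and $g_H=2$, respectively.

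In row~8, the group $A$ is $S_3$, $S_4$ or $S_5$, and $\rho$ is the sign character \cite[\S15]{Lu84}. The weighted Dynkin diagram of $e$ has a single nonzero label, which is a $2$ at the node of the fundamental weight $\omega$ in the table \cite[\S8.4]{CM}. The coefficient in $\omega$ of the corresponding simple root is $2$, $6$ or $20$. So $\omega(h)$ is $4$, $12$ or $40$, which in each case is $\dim\fg^h=r$. The space $V_\omega(r)$ is the highest weight line.

It remains to see that $A$ acts on this line by the sign character. The orbit $G^h\cdot e\cong G^h/A$ is open in the vector space $\fg(2)$, so its Picard group is trivial. Hence every character of $A$ extends to $G^h$. The character group of $G^h$ is $\Z\omega$, so $\omega|_A$ is nontrivial, as required. For part (2), the only smaller datum has $V_{\vc'}=\C$, and Lemma~\ref{l:cuspidal}(2) gives $E_\vc(\C)=0$.

Rows 9 and 10 are treated in Appendix~\ref{appendix}, which completes the proof of Proposition~\ref{p:E}.

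\section{Radial parts and Cherednik algebras}\label{s:radial}

By Proposition~\ref{p:E}(1), Theorem~\ref{t:main1} is a special case of the following result.

\begin{Thm}\label{t:general}
Let $\vc$ be any cuspidal datum, and let $V$ be any finite-dimensional representation of $G$.
\begin{enumerate}
\item We have $R_{V,\vc}\neq0$ if and only if $E_\vc(V)\neq0$.
\item Suppose that $\dim E_\vc(V)=1$. Then $\Omega_H$ acts on $E_\vc(V)$ by $k_H(k_H-1)$, for a $W_\vc$-invariant function $k$ with positive integer values. There is an isomorphism $R_{V,\vc}\to\sU_k(W_\vc)$ which sends $f\in I$ to $f|_\fz$, sends $\Delta$ to $\mathsf{L}_k$, and maps $S_+$ onto $\Sym(\fz)^{W_\vc}_+$.
\end{enumerate}
\end{Thm}

\subsection{Proof of Theorem~\ref{t:general}}
Write $E=E_\vc(V)$ and $X=(\widehat{\A}_\vc)^V$. By (F5), we can choose $\delta\in I$ with $\delta|_\fz=\prod_H\beta_H^2$. Define an $L$-invariant polynomial on $\fl$ by $\varpi(x)=\det(\ad x|_\fu)$, and let $\fl^\circ=\{x\in\fl\mid\varpi(x)\neq0\}$. The proof has six steps.

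\medskip
{\em Step 1.} We show that $X$ embeds in $X[\delta^{-1}]$, and that
\begin{equation}\label{e:local}
X[\delta^{-1}]\cong\C[\zr]\otimes E .
\end{equation}
The function $\delta$ does not vanish on $G\cdot(\zr+\co_L)$. By (F4), the module $\widehat{\A}_\vc$ therefore has no $\delta$-torsion, which gives the embedding.

The open subset $G\times^P(\fl^\circ+\fu)$ of $G\times^P\fp$ is isomorphic to $G\times^L\fl^\circ$, and the restriction of $\mu$ to it is affine and \'etale. The support of $\ck$ is $G\times^P(\fz+\overline{\co}_L+\fu)$. It meets $G\times^L\fl^\circ$ and $\mu^{-1}\{\delta\neq0\}$ in the same set, namely the set where the $\fz$-component lies in $\zr$. Hence
\[
\widehat{\A}_\vc[\delta^{-1}]=\Gamma(G\times^L\fl^\circ,\ck),
\]
where $\cd$ acts by lifting differential operators along $\mu$.

An invariant section of $\ck\otimes V$ is the same as an $L$-invariant section of its restriction to the fiber $\fl^\circ$. Thus $X[\delta^{-1}]=(\C[\fz]\otimes E)[\varpi^{-1}]$. The difference $\varpi-\varpi|_\fz$ lies in $\C[\fz]\otimes\C[\fl']^L_+$, so it acts locally nilpotently. Inverting $\varpi$ is therefore the same as inverting $\varpi|_\fz$. This proves \eqref{e:local}.

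Part (1) now follows from Corollary~\ref{c:blocks}. For the rest of the proof we assume that $\dim E=1$, and we identify $X[\delta^{-1}]$ with $\C[\zr]$.

\medskip
{\em Step 2.} We construct the radial part map. By Lemma~\ref{l:cuspidal}(1), $\mathfrak{sl}_2$ acts trivially on $E$. A homogeneous element of $(\C[\fl']\otimes\End V)^L$ of positive degree raises the eigenvalues of $\theta$. Therefore
\begin{equation}\label{e:kills}
\Delta_{\fl'}E=0\qquad\text{and}\qquad(\C[\fl']_+\otimes\End V)^L\,E=0 .
\end{equation}
In particular, $f\in I$ acts on $\C[\zr]$ by $f|_\fz$, and $\varpi$ acts by $\varpi|_\fz$.

The algebra $\C[\fz]$ acts on $X[\delta^{-1}]$ through $G$-invariant functions on $G\times^L\fl^\circ$. Sufficiently long iterated commutators of such functions with a lifted operator are zero. So $R_V$ acts on $\C[\zr]$ by differential operators.

An element $n\in N_G(L)$ acts on $G\times^L\fl^\circ$ by $[g,x]\mapsto[gn^{-1},\Ad(n)x]$. This map commutes with $G$ and with $\mu$. By (F2) there is an isomorphism $n^*\cc\cong\cc$, and it induces an automorphism of $\C[\zr]\otimes E$ commuting with $R_V$. This automorphism is the natural action of $n$ on $\C[\zr]$, multiplied by a scalar. Hence $R_V$ acts by $W_\vc$-invariant operators.

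The polynomial $\varpi^2=\pm\det(\ad x|_{\fg/\fl})$ is invariant under $N_G(L)$, so $\varpi|_\fz$ is a semi-invariant of $W_\vc$. We obtain a homomorphism
\[
\rad:R_V\to\cd(\zr)^{W_\vc},\qquad \rad(D)=\varpi\circ D\circ\varpi^{-1}.
\]
For $\vc'\neq\vc$, the identity element of $R_{V,\vc'}$ kills the nonzero module $X$. Its image is an idempotent different from $1$ in a domain, so it is zero. Thus $\rad$ factors through $R_{V,\vc}$. It is injective on $R_{V,\vc}$, since that algebra is simple.

\medskip
{\em Step 3.} We compute the action of the Laplacian. The formula is classical for functions. We derive it at the level of operators, because it must be applied to sections with singular support.

Let $\{y_i\}$ and $\{y^i\}$ be dual bases of $\fl^\perp$. For $x\in\fl^\circ$, define $\xi_i,\xi^i\in\fl^\perp$ by $[x,\xi_i]=y_i$ and $[x,\xi^i]=y^i$, and put $Q(x)=\sum_i\pi(\xi^i)\pi(\xi_i)$.

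\begin{Lem}\label{l:laplacian}
On the restrictions to $\fl^\circ$ of invariant sections of $\ck\otimes V$, we have $\varpi\circ\Delta\circ\varpi^{-1}=\Delta_\fl+Q$.
\end{Lem}

\begin{proof}
Write differential operators with their coefficients on the left. The restriction of $Du$ to $\fl^\circ$ depends only on the values of the coefficients of $D$ along $\fl^\circ$. For fixed $\xi,\eta\in\fg$, the value of $\tau(\xi)\tau(\eta)$ at $x$ is
\[
\partial([\xi,x])\,\partial([\eta,x])+\partial([\eta,[\xi,x]]).
\]
So at $x\in\fl^\circ$ we have
\[
\Delta=\Delta_\fl+\sum_i\partial(y_i)\partial(y^i)=\Delta_\fl+\partial(\zeta(x))+\sum_i\tau(\xi_i)\tau(\xi^i),\qquad \zeta(x)=\sum_i[\xi^i,y_i],
\]
where the coordinates of $\xi_i$ and $\xi^i$ are placed on the left. On an invariant section, $\tau(\xi)\tau(\eta)$ acts as $\pi(\eta)\pi(\xi)$. Hence the last sum acts as $Q$.

For $x\in\ft\cap\fl^\circ$, take the $y_i$ to be the root vectors. Then
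\[
\zeta(x)=2\sum_{\alpha}\frac{[X_\alpha,X_{-\alpha}]}{\alpha(x)}=2\grad\log\varpi(x),
\]
where $\alpha$ runs over the roots of $\fu$. The two ends of this equation are $L$-equivariant functions of $x$, so they agree on all of $\fl^\circ$. It follows that
\[
\varpi\circ(\Delta_\fl+\partial(\zeta))\circ\varpi^{-1}=\Delta_\fl-\varpi^{-1}\Delta_\fl(\varpi).
\]

Let $\delta_G$ and $\delta_L$ be the products of the positive roots of $G$ and $L$, for a Borel subgroup contained in $P$. Then $\varpi|_\ft=\delta_G/\delta_L$. Harish-Chandra's formula for invariant polynomials gives $\Delta_\fl(\varpi)|_\ft=\delta_L^{-1}\Delta_\ft(\delta_G)$. This is zero, because $\delta_G$ is harmonic. Hence $\Delta_\fl(\varpi)=0$.
\end{proof}

\medskip
{\em Step 4.} We show that $\rad(\Delta)=\mathsf{L}_k$ with $k$ integral. The function $\varpi^2Q$ is an $L$-equivariant polynomial map $\fl\to\End V$. By \eqref{e:kills}, $Q$ acts on $\C[\zr]\otimes E$ through its restriction to $\zr$, and $\Delta_\fl$ acts as $\Delta_\fz$. For $s\in\zr$,
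\[
Q(s)=-\sum_\alpha\frac{\pi(X_\alpha X_{-\alpha}+X_{-\alpha}X_\alpha)}{\alpha(s)^2}=-\sum_H\frac{\Omega_H}{\beta_H(s)^2}.
\]
Let $g_H$ be the scalar by which $\Omega_H$ acts on $E$. Then $\rad(\Delta)=\Delta_\fz-\sum_Hg_H\beta_H^{-2}$. Since this operator is $W_\vc$-invariant, so is the function $g$.

The Fourier transform of $\widehat{\A}_\vc$ is supported on $\cn$, so $\Delta$ acts locally nilpotently on $X$. Hence $\rad(\Delta)$ kills some nonzero $\varphi\in\C[\zr]$. Let $v\in\Z$ be the order of vanishing of $\varphi$ along $H$. The coefficient of $\beta_H^{v-2}$ in $\rad(\Delta)\varphi$ shows that $g_H=v(v-1)$. So we may take $k_H=\max(v,1-v)$.

\medskip
{\em Step 5.} Let $R'\subset R_V$ be the subalgebra generated by $I$ and $S$. We claim that $\rad(R')=\sU_k$.

If $f\in I$ is homogeneous of degree $n$, then $(\ad\frac12\Delta)^nf=n!\,f(\partial)$. The same identity holds in $\sH_k$, with Dunkl operators in place of derivatives. In both cases it follows from the Leibniz rule, since the derivation in question sends each coordinate to the corresponding derivative and kills the derivatives. By Step~4, $\rad(f(\partial))$ is therefore the element of $\Sym(\fz)^{W_\vc}\subset\sU_k$ corresponding to $f|_\fz$. Using (F5), we get $\rad(I)=\C[\fz]^{W_\vc}$ and $\rad(S_+)=\Sym(\fz)_+^{W_\vc}$. The claim follows from Theorem~\ref{t:BEG}.

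\medskip
{\em Step 6.} We show that $\rad(R_V)=\sU_k$, by a finiteness argument modeled on \cite{LS1}.

Let $\mathfrak{C}\subset\fg\times\fg$ be the scheme of commuting pairs. Filter $\cd\otimes\End V$ by giving degree $1$ to the coordinates and derivatives, and degree $0$ to $\End V$. The symbols of the operators $(\tau+\pi)(\xi)$ are the equations of $\mathfrak{C}$. So $\operatorname{gr}R_V$ is a quotient of $(\C[\mathfrak{C}]\otimes\End V)^G$, which is a finite module over $\C[\mathfrak{C}]^G$.

A point of $\mathfrak{C}$ at which $I_+$ and $S_+$ vanish is a commuting pair of nilpotent elements. Such a pair lies in the nilradical of a Borel subalgebra, so the closure of its orbit contains $0$. By the graded Nakayama lemma, $\C[\mathfrak{C}]^G$ is finite over $I\otimes S$. Consequently $R_V=\sum_iD_iR'$ for finitely many elements $D_i$.

By Section~\ref{ss:Cherednik}, there is an $n$ such that $\delta^n\rad(D_i)\in\sU_k$ for all $i$. Then $\delta^n$ annihilates the left $\sU_k$-module $\rad(R_V)/\sU_k$. The annihilator of a module is a two-sided ideal, and $\sU_k$ is simple. So this module is zero, and the theorem is proved. \qed

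\subsection{Proof of Corollary~\ref{c:minuscule}}
In cases (1)--(4) we have $V=V_\vc$ for a minimal datum $\vc$ which is not of spin type. By Proposition~\ref{p:E}(2) and Theorem~\ref{t:general}(1), $R_{V,\vc}$ is the only nonzero factor of $R_V$. In case (5), the data with central character inverse to that of $V$ all lie in row~5. There is one for each pair $(j,m)$, and each has $V_\vc=V$. In all cases, the factors are given by Theorem~\ref{t:main1}. \qed

\section{Harish-Chandra systems and Lusztig sheaves}\label{s:HC}

\subsection{Proof of Theorem~\ref{t:main2}}
The first assertion of the theorem follows from Proposition~\ref{p:E}(1) and the next result.

\begin{Prop}\label{p:HK}
If $\dim E_\vc(V)=1$, then the component of $\cH_V$ in the block of $\vc$ is isomorphic to $\A_\vc$. If $E_\vc(V)=0$, this component is zero.
\end{Prop}

\begin{proof}
If $E_\vc(V)=0$, then $\cp_{V,\vc}=0$ by Theorem~\ref{t:general}(1), which gives the second statement.

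Suppose that $\dim E_\vc(V)=1$. By (F1), $\widehat{\cH}_V$ is a direct sum of simple summands of the modules $\widehat{\A}_{\vc'}$. Let $M$ be its component in the block of $\vc$. By the Fourier transform, it suffices to prove that $M\cong\widehat{\A}_\vc$. By Corollary~\ref{c:blocks} and Theorem~\ref{t:general}, it is enough to compare the semisimple $\sU_k$-modules $M^V$ and $X=(\widehat{\A}_\vc)^V$.

Let $J$ be the ideal of $\Sym(\fz)$ generated by $\Sym(\fz)_+^{W_\vc}$. Then
\[
M^V=\sU_k/\sU_k\Sym(\fz)_+^{W_\vc}=\ee\sH_k\otimes_{\Sym(\fz)\rtimes W_\vc}\big(\Sym(\fz)/J\big).
\]
By Chevalley's theorem, $\Sym(\fz)/J$ is the regular representation of $W_\vc$. Filtering it by degree, and using semisimplicity, we obtain
\[
M^V\cong\bigoplus_\sigma\ee M(\sigma)^{\oplus\dim\sigma}.
\]

Each $\ee M(\sigma)$ therefore occurs in $X$. Since $\End(X)\cong\C[W_\vc]$, the module $X$ has no other simple summands. Write $X=\bigoplus_\sigma\ee M(\sigma)^{\oplus n_\sigma}$. Then $\sum n_\sigma^2=\dim\End(X)=|W_\vc|$. By \eqref{e:local}, $X$ has rank $|W_\vc|$ over $\C[\fz]^{W_\vc}$, so $\sum n_\sigma\dim\sigma=|W_\vc|$. It follows that
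\[
\sum_\sigma(n_\sigma-\dim\sigma)^2=|W_\vc|-2|W_\vc|+|W_\vc|=0 .
\]
Hence $X\cong M^V$.
\end{proof}

Only data with the same central character as $\vc$ can contribute to $\cH_{V_\vc}$. If $\vc$ is of spin type, each such datum $\vc'$ has $V_{\vc'}=V_\vc$. This proves part (1) of Theorem~\ref{t:main2}.

Suppose that $\vc$ is not of spin type. By Propositions~\ref{p:E}(2) and~\ref{p:HK}, no datum larger than $\vc$ contributes. So $\cH_{V_\vc}=\A_\vc\oplus M'$, where $M'$ lies in the sum of the blocks of the data $\vc'<\vc$. Every simple module in the block of $\vc'$ contains the $G$-type $V_{\vc'}^*$, because $R_{V_{\vc'},\vc'}\neq0$. The module $\A_\vc$ does not contain this type, because $E_\vc(V_{\vc'})=0$. So the isotypic components of these types generate exactly $M'$. This proves part (2). \qed

\subsection{The extended Springer resolution}
Let $\psi:\widetilde{\mathcal M}\to\cn$ be the extended Springer resolution. By \cite[Theorem~1.1]{GPR}, the sheaf $\psi_*\underline{\C}[\dim\cn]$ is the direct sum of the Lusztig sheaves of the minimal cuspidal data. Theorem~\ref{t:main2} gives equations for this sheaf.

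\begin{Cor}
Suppose that $G$ is not of type $A$, and let $V$ run over the trivial representation and the minuscule representations of $G$. Then
\[
\bigoplus_V\cH_V\ \cong\ \psi_*\underline{\C}[\dim\cn]\ \oplus\ \bigoplus_\vc\A_\vc,
\]
where the last sum is over the non-minimal cuspidal data of spin type.
\end{Cor}

\begin{example}
Let $G=\Spin(10)$, and let $V$ be a half-spin representation. The solutions of $10=4m+j(j+1)/2$ are $(j,m)=(3,1)$ and $(4,0)$. So $R_V$ is the product of $\C$ and the algebra generated by $x^2$ and $\partial^2-12/x^2$. The module $\cH_V$ has three simple summands. Two are supported on the closures of the orbits $[9,1]$ and $[5,2^2,1]$, and together they form a minimal Lusztig sheaf. The third is a cuspidal sheaf on the orbit $[7,3]$, which does not occur in $\psi_*\underline{\C}[\dim\cn]$.
\end{example}

\appendix
\section{Proof of Proposition~\ref{p:E} for $E_6(a_3)$ and $E_7(a_5)$}\label{appendix}

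Here $L=G$, and we use the formula in Lemma~\ref{l:cuspidal}(3). The groups $A$ are listed in \cite[\S8.4]{CM}. For $a\in A$, the type of $\fg^a$ and the class of $e$ in $\fg^a$ are listed in \cite{So}. We write $\chi_V$ for the character of $V$, and we consider only representations whose central character is inverse to that of $\vc$.

\subsection{The orbit $E_6(a_3)$}
We have $r=12$ and $A=\langle a\rangle\times Z(G)$, where $a$ is an involution. The element $e$ is regular in $\fg^a=\mathfrak{sl}_6\oplus\mathfrak{sl}_2$, so $\gamma(a)=\frac16\cdot\frac12=\frac1{12}$. The complement $\Lambda^3\C^6\otimes\C^2$ of $\fg^a$ contributes the values $d=1,2,2,3,4,5$. Hence $\gamma(1)=\frac1{108}$, and
\[
\dim E_\vc(V)=\frac{\dim V+9\rho(a)\chi_V(a)}{216}.
\]

Let $V_0$ be the minuscule representation with the required central character. Up to duality, its restriction to $\fg^a$ is $\Lambda^2\C^6\oplus(\C^{6*}\otimes\C^2)$. So $\chi_{V_0}(a)=3$, and the largest eigenvalue of $h$ on $V_0$ is $8<r$. By Lemma~\ref{l:cuspidal}(2), $E_\vc(V_0)=0$. This proves part (2) of the proposition, and it forces $\rho(a)=-1$.

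Since $\Sym^2V_0^*=V_\vc\oplus V_0$, we have $\dim V_\vc=351$ and $\chi_{V_\vc}(a)=\frac12(9+27)-3=15$. Therefore $\dim E_\vc(V_\vc)=(351-135)/216=1$.

\subsection{The orbit $E_7(a_5)$}
We have $r=21$ and $A=S_3\times Z(G)$. Let $b\in A$ have order three, and let $a\in A$ lie over a transposition.

The element $e$ is regular in $\fg^b=\mathfrak{sl}_6\oplus\mathfrak{sl}_3$, so $\gamma(b)=\frac1{18}$. The complement of $\fg^b$ is the sum of $\Lambda^2\C^6\otimes\C^3$ and its dual, and each of these contributes $d=1,1,2,3,3,4,5$. Hence $\gamma(1)=\frac1{18}\cdot\frac1{16^2}=\frac1{4608}$. In $\fg^a=\mathfrak{so}_{12}\oplus\mathfrak{sl}_2$, the element $e$ has type $[7,5]\times[2]$. This gives $d=1,1,1,1,2,3,3,3,4,5,5$, so $\gamma(a)=\frac5{512}$.

Let $V_0=V_{\omega_7}$. The eigenspaces of $b$ on $V_0$ have dimensions $20,18,18$, so $\chi_{V_0}(b)=2$. If $\rho$ were two-dimensional, Lemma~\ref{l:cuspidal}(3) would give $\dim E_\vc(V_0)=\frac16\left(\frac{112}{4608}-\frac4{18}\right)<0$. So $\rho$ is a character. It is nontrivial on $Z(G)$, so we may choose $a$ with $\rho(a)=1$. Then
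\[
\dim E_\vc(V)=\frac{\dim V+135\chi_V(a)+512\chi_V(b)}{27648}.
\]

The weighted Dynkin diagram of $e$ has the label $2$ at $\alpha_4$ and $\alpha_7$, and $0$ elsewhere. So $\omega_7(h)=9$, $\omega_2(h)=15$ and $(\omega_1+\omega_7)(h)=19$. These numbers are less than $r$, so $E_\vc$ vanishes on the three corresponding representations. In particular $E_\vc(V_0)=0$. This proves part (2) of the proposition, and it forces $\chi_{V_0}(a)=-8$.

The Schur functor of shape $(2,1)$, applied to $V_0$, gives
\[
V_1=V_{\omega_6+\omega_7}\oplus V_{\omega_1+\omega_7}\oplus V_{\omega_2}\oplus V_{\omega_7},\qquad \chi_{V_1}(g)=\tfrac13\big(\chi_{V_0}(g)^3-\chi_{V_0}(g^3)\big).
\]
The values of $\chi_{V_1}$ at $1$, $a$ and $b$ are $58520$, $-168$ and $-16$. Therefore
\[
\dim E_\vc(V_\vc)=\dim E_\vc(V_1)=\frac{58520-22680-8192}{27648}=1 .
\]

\end{document}
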